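\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\db}{\bar\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\erfc}{erfc}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}

\begin{document}

\title{\bf Inverse scattering at one energy for Aharonov-Bohm operators\\ with measure-valued magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider Schr\"odinger operators on $\RR^2$ whose magnetic field is an arbitrary finite measure and whose electric potential is bounded, both with compact support. We prove that the scattering matrix at one energy determines the potential, and determines the field up to solenoids of integer flux. It is even enough to know this matrix modulo operators of finite rank. Self-adjoint boundary conditions at finitely many isolated solenoids are recovered as well. Uniqueness can fail when the fluxes are not summable.
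\end{abstract}

\section{Introduction}

In the Aharonov-Bohm (A-B) effect \cite{AB}, a particle is scattered by an infinitely thin solenoid in a way which depends on the flux only modulo the flux quantum. For a single solenoid the direct problem is fully solved: see \cite{Rui} for the original model, \cite{AT,DS} for general boundary conditions, and the paper of Pankrashkin and Richard \cite{PR} for closed formulae for the wave operators and the scattering matrix. In particular, a solenoid of integer flux is invisible. It is natural to ask whether, for a general planar field, this is the only information which a scattering experiment loses.

Two groups of works bear on this question. In \cite{N,We,EIO} the solenoids are hidden inside impenetrable obstacles, the field is regular elsewhere, and the data involve arbitrarily high energies; we refer to \cite{E} for a survey. At a fixed energy the planar problem is not overdetermined, and for electric potentials it was solved by Bukhgeim \cite{Bu}. His theorem has been extended to $L^p$ potentials with $p>4/3$ in \cite{BTW} and with $p>1$ in \cite{CW,F}. Magnetic fields were recovered by Guillarmou and Tzou \cite{GT}, by Imanuvilov, Uhlmann and Yamamoto \cite{IUY2} and by Lai \cite{La}, see also \cite{CR}. These works require a regular vector potential, for instance of class $W^{2,p}$ with $p>2$ in \cite{GT}, and thus exclude even one unshielded solenoid. Point scatterers without any field are treated in \cite{KuN}.

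Our purpose is to answer the question for all compactly supported fields of finite total variation. Such a field may contain a dense set of solenoids of both signs, a singular continuous part and an $L^1$ part. Let $S_{\mu,V}(\lambda)$ be the scattering matrix for the field $2\pi\mu$ and the potential $V$. Our main result, Theorem \ref{main}, states that for any fixed $\lambda>0$
\[
\operatorname{rank}\big(S_{\mu_1,V_1}(\lambda)-S_{\mu_2,V_2}(\lambda)\big)<\infty
\iff
V_1=V_2\ \text{ and }\ \mu_2-\mu_1=\sum_{\text{finite}} n_j\delta_{\xi_j},\ \ n_j\in\ZZ .
\]
We have not found the finite rank statement in the literature even for smooth coefficients. It can be regarded as a nonlinear relative of Luecking's theorem on Toeplitz operators \cite{Lu}.

The difficulty is that the problem is scale invariant. The vector potential belongs only to weak $L^2$, and the form domain varies with $\mu$. The usual factorization into Cauchy-Riemann operators produces the measure $\mu$ as a potential, multiplied by a weight which can be infinite $|\mu|$-almost everywhere. Recall that for $L^1$ electric potentials even unique continuation can fail \cite{KN}. The proof therefore has to use the special structure of the magnetic operator.

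The paper is organized as follows. In Section \ref{secset} we define the operators and prove some local estimates. Section \ref{secS} introduces the scattering matrix and relates it to a bilinear form on solutions in a disc. Section \ref{secC} contains the main analytic step, a Carleman estimate in the supremum norm. It combines the two factorizations of the operator with the subharmonicity of $|u|$, and it implies unique continuation. In Section \ref{secexp} we construct exponentially growing solutions whose amplitudes have poles at the critical points of the phase. Thanks to these poles the coefficients appear in the leading term, and no stationary phase expansion is needed. The main theorem is proved in Section \ref{secinv}. In the last section we add the boundary conditions of \cite{PR}, and we show that solenoids whose fluxes belong to $\ell^p$ for every $p>1$ can hide a whole disc.

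Several ideas come from earlier work. Holomorphic phases with critical points are due to Bukhgeim \cite{Bu}. Morse phases, together with solutions made of a holomorphic and an antiholomorphic term, appear in \cite{IUY1}, and the holomorphic extension of a gauge factor from the boundary is used in \cite{GT}. Obtaining solutions from a Carleman estimate by duality is standard, see \cite{KSU}. The reduction of a measure modulo integer atoms and the separation of its large atoms follow the study of the Pauli operator by Erd\H{o}s and Vougalter \cite{EV}.

\section{General setting}\label{secset}

We identify $\RR^2$ with $\CC$, write $B(x,r)$ for open discs and set $X\wedge Y:=X_1Y_2-X_2Y_1$. The scalar product $\langle\cdot,\cdot\rangle$ of $L^2$ is antilinear in its first argument, and $\|\cdot\|$ is the corresponding norm. Let $\MM$ be the set of finite real Borel measures on $\RR^2$ with compact support. For $\mu=\mu_+-\mu_-\in\MM$ we put
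\[
\varphi(z)=\varphi_\mu(z):=\int\log|z-s|\dd\mu(s),\qquad A:=(-\partial_2\varphi,\partial_1\varphi),\qquad D:=\nabla-iA .
\]
Then $A\in L^p_{loc}$ for $p<2$ and $\operatorname{curl}A=2\pi\mu$. An atom of $\mu$ is called a solenoid, and its mass is called its flux. One has
\begin{equation}\label{Dpm}
D_+:=D_1+iD_2=2(\db+\db\varphi),\qquad D_-:=D_1-iD_2=2(\partial-\partial\varphi).
\end{equation}

For an open set $O$, let $\HH^1_\mu(O):=\{u\in L^2(O)\cap L^4(O)\mid Du\in L^2(O)\}$. Its elements belong to $W^{1,1}_{loc}$, so the chain rule gives $|\nabla|u||\le|Du|$. If $O$ is a disc or $\RR^2$, the Sobolev inequality for $|u|$ shows that $\HH^1_\mu(O)$ is complete for the norm $(\|u\|^2+\|Du\|^2)^{1/2}$. We shall see in a moment that $\HH^1_\mu(\RR^2)$ is dense in $L^2$. Hence the form $\|Du\|^2$ defines a self-adjoint operator $H=H_\mu$. For $\mu=-\alpha\delta_0$ it is the operator $H^{A\!B}_\alpha$ of \cite{PR}.

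For $u\in\HH^1_{\mu,loc}(O)$, the equation $Hu=F$ in $O$ means that $\langle D\psi,Du\rangle=\langle\psi,F\rangle$ for all compactly supported $\psi\in\HH^1_\mu(O)$. Throughout the paper $\lambda>0$ is fixed, $V\in L^\infty(\RR^2)$ is real with compact support, and $q:=V-\lambda$. A \emph{solution for $(\mu,V)$} is a solution of $(H_\mu+q)u=0$. Complex conjugation exchanges $\mu$ with $-\mu$ and $D_+$ with $D_-$.

We write $\mu_1\sim\mu_2$ if $\mu_2-\mu_1$ is a finite sum $\sum n_j\delta_{\xi_j}$ with $n_j\in\ZZ$. In that case the multiplication by
\begin{equation}\label{gauge}
\prod_j\Big(\frac{z-\xi_j}{|z-\xi_j|}\Big)^{n_j}
\end{equation}
maps $\HH^1_{\mu_1}$ onto $\HH^1_{\mu_2}$ and intertwines the two operators. Each class contains a \emph{reduced} measure, that is, one whose atoms have modulus at most $1/2$. A dilation only rescales $\lambda$ and $V$, so we assume that $\mu$ and $V$ are supported in $B(0,1/4)$, and we set $\Omega:=B(0,1/2)$.

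For a positive measure $\rho\in\MM$ of mass $\e$ and for $\tau\ge1$, consider the truncated potential
\[
\eta=\eta^\tau_\rho:=\int\log\min\big(\tau|\cdot-s|,1\big)\dd\rho(s)\le0 .
\]
It vanishes at distance larger than $1/\tau$ from $\supp\rho$, one has $\|\eta\|\le C\e/\tau$, and $\Delta\eta$ is the difference of two positive measures of mass $2\pi\e$. For any continuous $f\ge0$ one has
\begin{equation}\label{energy}
\int f(\eta)\,|\nabla\eta|^2\le2\pi\e\int_{-\infty}^0f(s)\dd s .
\end{equation}
Indeed, after mollifying $\eta$ the left-hand side equals $\int\big(\int_\eta^0f\big)\Delta\eta$, and Fatou's lemma removes the mollification.

Let $M:=\exp\eta^1_{|\mu|}$ and $\delta>0$. The functions $\varphi_{\mu_\pm}-\eta^1_{\mu_\pm}$ are Lipschitz, so \eqref{energy} gives
\begin{equation}\label{Mdelta}
M^\delta\,\nabla\varphi_{\mu_\pm}\in L^2_{loc},\qquad\|\nabla M^\delta\|^2\le\pi\delta\,|\mu|(\RR^2).
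\end{equation}
Thus $M^\delta\chi\in\HH^1_\mu(\RR^2)$ for $\chi\in C^\infty_c$. Since $M^\delta\to1$ almost everywhere as $\delta\to0$, this proves the announced density.

The next lemma replaces the formal identities $-D_\mp D_\pm=H\mp2\pi\mu$.

\begin{lemma}\label{comm}
Let $\psi,u\in\HH^1_{\mu,loc}(\RR^2)$ be locally bounded, with $u$ of compact support. If $G$ is continuous and $|\psi u|\le G$ almost everywhere, then
\[
\big|\langle D_\pm\psi,D_\pm u\rangle-\langle D\psi,Du\rangle\big|\le2\pi\int G\dd|\mu| .
\]
\end{lemma}

\begin{proof}
The left-hand side equals $|\int\overline{D\psi}\wedge Du|$, and we may assume that $\psi$ and $G$ have compact support. By \eqref{Mdelta}, $M^\delta u\to u$ and $M^\delta\psi\to\psi$ in $\HH^1_\mu$. We may therefore also assume that $u\nabla\varphi_{\mu_\pm}$ and $\psi\nabla\varphi_{\mu_\pm}$ belong to $L^2$, and thus that $u,\psi\in W^{1,2}$. With $w:=\bar\psi u\in W^{1,2}$ one then has
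\[
\overline{D\psi}\wedge Du=\nabla\bar\psi\wedge\nabla u-i\nabla\varphi\cdot\nabla w,\qquad|\nabla\varphi_{\mu_\pm}|\,|\nabla w|\in L^1,
\]
and the integral of $\nabla\bar\psi\wedge\nabla u$ vanishes. The functions $\varphi_k:=\max(\varphi_{\mu_+},-k)$ are subharmonic and belong to $W^{1,2}_{loc}$. By mollifying $w$ one gets $|\int\nabla\varphi_k\cdot\nabla w|\le\int G\dd(\Delta\varphi_k)$. As $k\to\infty$, the left-hand side tends to $|\int\nabla\varphi_{\mu_+}\cdot\nabla w|$ by dominated convergence, while the positive measures $\Delta\varphi_k$ converge vaguely to $2\pi\mu_+$. The same argument applies to $\mu_-$.
\end{proof}

From now on $\omega(\e):=\e\log(e+1/\e)$, with $\omega(0):=0$. This function is increasing and $\omega(\e)\ge\e$.

\begin{lemma}\label{local}
Let $Hu=F$ in $O$ with $F\in L^2_{loc}(O)$. Then, in the sense of distributions,
\begin{equation}\label{kato}
\Delta|u|\ge-|F|,\qquad\Delta|u|^2=2|Du|^2-2\Re(\bar uF).
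\end{equation}
Moreover, the following estimates hold with an absolute constant $C$, provided the discs involved are relatively compact in $O$.
\begin{enumerate}
\item[i)] At any Lebesgue point $x$ of $u$, one has $|u(x)|\le\frac1{\pi R^2}\int_{B(x,R)}|u|+CR\|F\|_{L^2(B(x,R))}$. In particular $u$ is locally bounded.
\item[ii)] $\|Du\|_{L^2(B(x,R))}\le C\,[u]_{x,2R}$, where $[u]_{x,R}:=\|u\|_{L^\infty(B(x,R))}+R\|F\|_{L^2(B(x,R))}$.
\item[iii)] If $\rho\ge0$ has mass $\e$ and support in $B(x,1/\tau)$, then $\eta=\eta_\rho^\tau$ satisfies
\[
\int\big(e^\eta|\nabla\eta|+\tau|\eta|\big)|Du|\le C\,\omega(\e)\,[u]_{x,4/\tau}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first relation in \eqref{kato} is Kato's inequality. For $0\le\chi\in C_c^\infty(O)$ and $u_\delta:=(|u|^2+\delta^2)^{1/2}$, the real part of the equation tested with $\chi u/u_\delta$ reads
\[
\int\chi\,\frac{|Du|^2-|\nabla u_\delta|^2}{u_\delta}+\int\nabla\chi\cdot\nabla u_\delta=\Re\int\chi\,\frac{\bar uF}{u_\delta}.
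\]
The first integral is non-negative, and we let $\delta\to0$. Testing with $\chi u$ gives the second relation. Statement i) is the mean value inequality for the first relation, and ii) follows by integrating the second one against a cut-off function.

For iii), write $[u]$ for $[u]_{x,4/\tau}$. The term $\tau|\eta|$ is handled by ii) and by $\|\eta\|\le C\e/\tau$. Next, we integrate the second relation in \eqref{kato} against mollifications of $-\eta$. By Fatou's lemma, $\int|\eta||Du|^2\le C\e[u]^2$. Together with ii) and \eqref{energy}, this yields
\[
\Big(\int e^\eta|\nabla\eta||Du|\Big)^2\le\int\frac{e^{2\eta}|\nabla\eta|^2}{\e+|\eta|}\int_{B(x,2/\tau)}(\e+|\eta|)|Du|^2\le C\e^2[u]^2\int_0^\infty\frac{e^{-2s}}{\e+s}\dd s .
\]
The last integral is at most $C\log(e+1/\e)$.
\end{proof}

Let $\dom_c$ denote the set of elements of $\dom(H)$ with compact support in $\Omega$.

\begin{lemma}\label{weyl}
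If $v\in L^2(\Omega)$ satisfies $\langle v,(H+q)u\rangle=0$ for all $u\in\dom_c$, then $v$ is a solution in $\Omega$.
\end{lemma}

\begin{proof}
For real $\chi\in C^\infty_c(\Omega)$ and $\psi\in\dom(H)$ one has $\chi\psi\in\dom_c$ and $H(\chi\psi)=\chi H\psi-2\nabla\chi\cdot D\psi-\psi\Delta\chi$. Hence $|\langle\chi v,H\psi\rangle|\le c\|(H+1)^{1/2}\psi\|$, which means that $\chi v\in\HH^1_\mu(\RR^2)$. The equation follows because $\dom(H)$ is dense in $\HH^1_\mu(\RR^2)$.
\end{proof}

\section{Scattering matrix}\label{secS}

Let $\alpha\in[0,1)$ be such that $\mu(\RR^2)-\alpha\in\ZZ$. For $z=re^{i\theta}$ with $r\ge1/4$ we set
\[
g(z):=e^{i(\mu(\RR^2)-\alpha)\theta}\exp\Big(i\int\arg(1-s/z)\dd\mu(s)\Big),
\]
with the principal value of the argument. If $u$ is a solution, then $\tilde u:=\bar gu$ solves in this region the A-B equation with vector potential $\alpha\nabla\theta$. Therefore
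\[
\tilde u=\sum_{n\in\ZZ}\big(c_n^-h_n^-(r)+c_n^+h_n^+(r)\big)e^{in\theta},\qquad h_n^\pm(r):=e^{\pm\frac{i\pi}2(|n-\alpha|-|n|)}H^{\pm}_{|n-\alpha|}(\sqrt\lambda\,r),
\]
where $H^+_\nu=H^{(1)}_\nu$ and $H^-_\nu=H^{(2)}_\nu$ are the Hankel functions. At infinity, $h_n^\pm$ behave like the free outgoing and incoming waves. The \emph{scattering matrix} $S=S_{\mu,V}(\lambda)$ is the map $c^-\mapsto c^+$. The transformation \eqref{gauge} does not change $\tilde u$, so $S$ depends only on $V$ and on the class of $\mu$. For $\mu=\alpha\delta_0$ and $V=0$ it is diagonal, with the A-B entries $s_n:=e^{i\pi(|n|-|n-\alpha|)}$.

\begin{lemma}\label{Smatrix}
For each finitely supported sequence $c^-$ there exists a solution on $\RR^2$ with these incoming coefficients. The sequence $c^+$ is unique, $S$ extends to an isometry of $\ell^2(\ZZ)$, and $S_{nn}\to e^{i\pi\alpha}$ as $n\to+\infty$.
\end{lemma}

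\begin{proof}
Let $O:=B(0,3/8)$. All radial functions below are evaluated at $r=3/8$. Let $\Lambda$ be the Fourier multiplier on $\partial O$ with symbol $\Lambda_n:=(h_n^+)'/h_n^+$. By the Wronskian relation, the recurrence relations and Nicholson's formula \cite[Sec.~13.73--13.74]{W}, one has $\Re\Lambda_n\le0<\Im\Lambda_n$ and $|\Lambda_n|\le c(1+|n|)$. For $G\in H^{-1/2}(\partial O)$ consider the problem
\begin{equation}\label{robin}
(H+q)u=0\ \text{ in }O,\qquad(\partial_r-\Lambda)\tilde u=G\ \text{ on }\partial O .
\end{equation}
It corresponds to the form $\langle D\psi,Du\rangle+\langle\psi,qu\rangle-\int_{\partial O}\overline{\tilde\psi}\,\Lambda\tilde u$ on $\HH^1_\mu(O)$. This space embeds into $W^{1,1}(O)\cap L^4(O)$, hence compactly into $L^2(O)$, so the Fredholm alternative applies. By taking imaginary parts, one sees that the solutions of the homogeneous problem and of its adjoint have zero trace. Thus \eqref{robin} is always solvable, the trace $\Rc G:=\tilde u|_{\partial O}$ is unique, and $\Rc:H^{-1/2}\to H^{1/2}$ is bounded.

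Set $\gamma_n:=(h_n^-)'-\Lambda_nh_n^-$. By the Wronskian relation, $\gamma_nh_n^+$ is a non-zero constant independent of $n$. The solutions on $\RR^2$ with $c^-_l=\delta_{ln}$ are exactly the solutions of \eqref{robin} with $G=\gamma_ne^{in\theta}$, continued by their Fourier series. This proves existence and uniqueness, together with the relation
\begin{equation}\label{RS}
\Rc_{ln}\gamma_n=\delta_{ln}h_n^-+S_{ln}h_l^+ .
\end{equation}
The equality $\Im\int_{\partial O}\overline{\tilde u}\,\partial_r\tilde u=0$ means that $\|c^+\|=\|c^-\|$. Finally, $|h_n^-+s_nh_n^+|=2|J_{|n-\alpha|}|\le2$, the numbers $\Rc_{nn}$ are bounded, and $|h_n^+|\to\infty$. Hence \eqref{RS} gives $S_{nn}-s_n\to0$.
\end{proof}

We now consider two pairs $(\mu_1,V_1)$ and $(\mu_2,V_2)$, and label the related objects accordingly.

\begin{lemma}\label{wronsk}
Assume that $S_1-S_2$ has finite rank $p$. Then $\alpha_1=\alpha_2$. For a solution $u$ for $(\mu_1,V_1)$ and a solution $v$ for $(-\mu_2,V_2)$, both in $\Omega$, set $\tilde u:=\bar g_1u$, $\tilde v:=g_2v$ and
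\[
\WW(u,v):=\int_{|z|=r}(\tilde v\,\partial_r\tilde u-\tilde u\,\partial_r\tilde v)\,|\mathrm dz| .
\]
This bilinear form does not depend on $r\in(1/4,1/2)$ and has rank at most $p$. If $\mu_1=\mu_2$, then $\WW(u,v)=\int(V_1-V_2)uv$.
\end{lemma}

\begin{proof}
The diagonal entries of a finite rank operator tend to $0$, so $\alpha_1=\alpha_2$ by Lemma \ref{Smatrix}. Then $\tilde u$ and $\overline{\tilde v}$ solve the same equation in the annulus, and Green's formula shows that $r$ is irrelevant. By \eqref{RS} and by density, $\Rc_1-\Rc_2$ has rank $p$. Suppose that $G:=(\partial_r-\Lambda)\tilde u|_{\partial O}$ lies in its kernel. Then a solution of \eqref{robin} for $(\mu_2,V_2)$ has, after multiplication by $\bar g_2$, the same Cauchy data as $\tilde u$. Green's formula for this solution and for $\bar v$ gives $\WW(u,v)=0$ for all $v$. Hence $\WW$ has rank at most $p$. The last statement is again Green's formula.
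\end{proof}

\section{Carleman estimate and unique continuation}\label{secC}

In this section and in the next one $\mu$ is reduced. A point $z$ is called \emph{good} if $\int|z-s|^{-3/2}\dd|\mu|(s)<\infty$. By Fubini's theorem almost every point is good. A \emph{phase} is a polynomial $\Phi$ of degree at least $2$ whose critical points $z_1,\dots,z_N$ are non-degenerate and good. We set
\[
\Psi:=\Re\Phi,\qquad\varrho(z):=\min\big(1,|z-z_1|,\dots,|z-z_N|\big).
\]

Given $t\in(0,1/10]$, let $Z=Z_t$ be the finite set of points $\xi$ whose flux $\alpha_\xi:=\mu(\{\xi\})$ satisfies $|\alpha_\xi|\ge t$, and let $\sigma$ be the restriction of $\mu$ to $\RR^2\setminus Z$. We put
\[
t_*:=\max_y|\sigma|(\{y\})<t,\qquad\kappa:=(t-t_*)/5,\qquad\nu:=\varrho^{-3/2}|\sigma| .
\]
Since $\varrho^{-3/2}|\mu|$ is a finite measure, the largest atom of $\nu$ tends to $0$ with $t$. It will be important to distinguish two kinds of constants: $C$ depends only on $\Phi$, whereas $c$ may depend on all the fixed data, including $t$. Neither depends on the large parameter $\tau$ or on the function which is estimated.

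We smooth $\sigma$ at the scale $1/\tau$ by setting $\eta_\pm:=\eta^\tau_{\sigma_\pm}$, $m:=e^{\eta_++\eta_-}\le1$ and
\[
\varphi_\tau:=\varphi-\eta_++\eta_-=\sum_{\xi\in Z}\alpha_\xi\log|\cdot-\xi|+\phi_\tau,\qquad\phi_\tau:=\int\log\max\big(|\cdot-s|,1/\tau\big)\dd\sigma(s).
\]
By compactness there exists $r_0\in(0,1)$ such that $\e(y):=|\sigma|(B(y,r_0))$ satisfies $\e(y)\le t_*+\kappa<1/10$ everywhere, and $\e(y)\le\kappa$ within distance $r_0$ of $Z$. We separate the points $s$ at distance less than $r_0$ from $y$ or $y'$ from the other ones. For $|y|,|y'|\le1$ and $d:=|y-y'|$ this gives
\begin{equation}\label{weights}
e^{|\phi_\tau(y)-\phi_\tau(y')|}\le(1+\tau d)^{\e(y)+\e(y')}(1+d/r_0)^{|\sigma|(\RR^2)},\qquad e^{|\phi_\tau(y)|}\le c\,\tau^{\e(y)}.
\end{equation}
In $\Omega$ one also has $e^{|\phi_\tau|}\le\Theta:=e^{-\varphi_{|\sigma|}}$, and Jensen's inequality shows that
\begin{equation}\label{jensen}
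\Theta\in L^\ell\text{ near any point $y$ with }\ell\,|\sigma|(\{y\})<2;\quad\text{in particular }\Theta\in L^{20}(\Omega).
\end{equation}

Below, $Q$ runs over those half-open squares of the grid of mesh $1/\tau$ which meet $\supp\sigma$. We denote by $Q^*$ the concentric disc of radius $4/\tau$ and set $\varrho_Q:=\sup_Q\varrho$. From $|\sigma|(Q)\le\varrho_Q^{3/2}\nu(Q)$ one infers that
\begin{equation}\label{omegaQ}
\omega\big(|\sigma|(Q)\big)\le C\varrho_Q\,\omega\big(\nu(Q)\big).
\end{equation}
Finally, for $u\in\dom_c$ we set
\[
N_\Phi(u):=\|e^{-\tau\Psi}u\|_\infty+\tau^{-1/2}\|e^{-\tau\Psi}Hu\| .
\]

\begin{lemma}\label{key}
Let $P$ be a polynomial which vanishes at every $\xi\in Z$ with $\alpha_\xi>0$, and let $W:=e^{-\varphi_\tau}P$. For any continuous $h\in W^{1,2}_{loc}(\RR^2)$ and any $u\in\dom_c$ one has
\[
\big|\langle mWh,Hu\rangle-2\langle mW\db h,D_+u\rangle\big|\le C\,N_\Phi(u)\sum_Q\omega\big(|\sigma|(Q)\big)\sup_{Q^*}\big(|Wh|e^{\tau\Psi}\big).
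\]
\end{lemma}

\begin{proof}
The function $W$ is locally Lipschitz outside $Z$. Near $\xi\in Z$ one has, for fixed $\tau$, $|W|/|z-\xi|+|\nabla W|=O(|z-\xi|^{t-1})$. Moreover $m\nabla\eta_\pm\in L^2$ by \eqref{energy}. Hence $\psi:=mWh$ is locally bounded and belongs to $\HH^1_{\mu,loc}$. Since $me^{-\varphi_\tau}=e^{2\eta_+-\varphi}$, formula \eqref{Dpm} gives
\[
D_+\psi=2mW\db h+4mWh\,\db\eta_+ .
\]
We apply Lemma \ref{comm} with $G:=N_\Phi(u)|Wh|e^{\tau\Psi}$. This function vanishes on $Z$, so $\int G\dd|\mu|=\int G\dd|\sigma|$, which obeys the required bound. It remains to estimate $\int m|\nabla\eta_+||Wh||Du|$. Let $\eta_Q$ be the truncated potential of $\sigma_+|_Q$. Then $m|\nabla\eta_+|\le\sum_Qe^{\eta_Q}|\nabla\eta_Q|$, and $e^{\tau\Psi}$ varies on $Q^*$ by at most a factor $C$. The statement follows from Lemma \ref{local}.iii).
\end{proof}

\begin{prop}\label{carleman}
For each phase $\Phi$ there exists $t_0>0$ with the following property. If $t\le t_0$, then for all sufficiently large $\tau$ and all $u\in\dom_c$,
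\[
N_\Phi(u)\le c\,\tau^{3\kappa-t}\,\big\|e^{-\tau\Psi}(H+q)u\big\| .
\]
\end{prop}

\begin{proof}
Since $-1/10\le3\kappa-t<0$ and $\|e^{-\tau\Psi}qu\|\le cN_\Phi(u)$, it is enough to prove that $\|e^{-\tau\Psi}u\|_\infty\le c\tau^{3\kappa-t}f$ with $f:=\|e^{-\tau\Psi}Hu\|$. Assume that this fails for a given $t$. Then there are a sequence $\tau\to\infty$ and functions $u=u_\tau$ such that
\[
\|e^{-\tau\Psi}u\|_\infty=1,\qquad\tau^{3\kappa-t}f\to0,\qquad\text{and hence}\quad N_\Phi(u)\to1 .
\]
Choose Lebesgue points $x=x_\tau\in\Omega$ with $e^{-\tau\Psi(x)}|u(x)|\ge3/4$. We may assume that $x\to x_\infty$.

a) We first bound $u$ by its gradient. Let $B:=B(x,R)$ with
\[
R:=\frac{L}{\tau\varrho(x)+\tau^{1/2}}\in\big[\tau^{-1},L\tau^{-1/2}\big],
\]
where $L\ge2$ will depend only on $\Phi$. For $|\zeta|\le1$ one has $\tau(\Phi(x+R\zeta)-\Phi(x))=p_1\zeta+p_2\zeta^2+o(1)$. By considering separately the cases $\varrho(x)\ge\tau^{-1/2}$ and $\varrho(x)<\tau^{-1/2}$, one finds that $L/C\le|p_1|+|p_2|\le CL^2$ with $C$ independent of $L$. The function $\Re(p_1\zeta+p_2\zeta^2)$ has mean zero on the unit disc. By compactness it is less than $-c_0(|p_1|+|p_2|)$ on a subset of area $c_0$, for an absolute constant $c_0>0$.

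We can thus fix $L$ such that $e^{\tau(\Psi-\Psi(x))}$ lies between $1/C$ and $C$ on $B$, and is at most $1/4$ on a subset of $B$ of area $c_0R^2$. On this subset $|u|\le e^{\tau\Psi(x)}/4$. Lemma \ref{local}.i) and the $L^1$ Poincar\'e inequality for $|u|$ then give
\begin{equation}\label{stepa}
\frac12\le\frac CR\int_Be^{-\tau\Psi}|Du|+o(1).
\end{equation}

b) We now bound the gradient. In Lemma \ref{key} take $P:=\prod_{\xi\in Z,\,\alpha_\xi>0}(z-\xi)$, so that
\begin{equation}\label{Wmod}
|W|=e^{-\phi_\tau}\prod_{\xi\in Z}|z-\xi|^{\beta_\xi},\qquad t\le\beta_\xi\le1-t .
\end{equation}
Take $h:=e^{-\tau\Phi}\big(\frac1{\pi z}*h_0\big)$, where $|h_0|=1_B/(R|W|)$. Since $h_0\in L^\ell$ for some $\ell>2$, the function $h$ is continuous and belongs to $W^{1,2}_{loc}$. One has $\db h=e^{-\tau\Phi}h_0$, and we choose the argument of $h_0$ such that $\langle mW\db h,D_+u\rangle=R^{-1}\int_Bme^{-\tau\Psi}|D_+u|$. Furthermore,
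\[
|Wh|e^{\tau\Psi}\le K_+,\qquad K_+(y):=\frac1R\int_B\frac{|W(y)|}{|W(y')|}\,\frac{\mathrm dy'}{|y-y'|}.
\]
The same argument for $(-\mu,\bar u)$ controls $D_-u$ by a function $K_-$ of the same type. We set $K:=K_++K_-$.

Let $d_Q$ be the distance from $x$ to the centre of $Q$, and for $0<\delta\le1$ put
\[
\Sigma_\delta:=\sum_Q\omega\big(\nu(Q)\big)(1+\tau d_Q)^{-\delta}.
\]
To remove the factor $m$, we use $1-m\le|\eta_+|+|\eta_-|$ and apply Lemma \ref{local}.iii) to the measures $|\sigma|$ restricted to $Q$. Only squares with $d_Q\le5R$ contribute, and for them $(\tau R)^{-1}\le6(1+\tau d_Q)^{-1}$. Hence $R^{-1}\int_B(1-m)e^{-\tau\Psi}|Du|\le C\Sigma_1$, and \eqref{stepa} becomes
\begin{equation}\label{stepb}
\frac12\le C\|K\|_{L^2(\Omega)}\,f+C\sum_Q\omega\big(|\sigma|(Q)\big)\sup_{Q^*}K+C\Sigma_1+o(1).
\end{equation}

c) For every $\delta\in(0,1]$ one has
\begin{equation}\label{stepc}
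\limsup\Sigma_\delta\le\omega\big(\nu(\{x_\infty\})\big).
\end{equation}
Indeed, fix $\ell>0$. The squares with $\tau d_Q\le\ell$ are bounded in number and shrink to $x_\infty$, and at most one of them contains this point. Their contribution therefore satisfies \eqref{stepc}. By $\omega(\nu(Q))\le c\,\nu(Q)^{1-\delta/4}$ and H\"older's inequality, the other squares contribute at most $c\big(\sum_{\tau d_Q>\ell}(1+\tau d_Q)^{-4}\big)^{\delta/4}$. This tends to $0$ as $\ell\to\infty$, uniformly in $\tau$.

d) Suppose that $x_\infty\notin Z$. For $y\in\Omega$, $y'\in B$ and $d=|y-y'|$, it follows from \eqref{weights} and \eqref{Wmod} that
\[
|W(y)|/|W(y')|\le(1+\tau d)^{1/5}(1+cd)^c\le2(1+\tau d)^{1/4}
\]
once $\tau$ is large. Note that the last bound no longer involves $t$. Since $\tau R\ge1$, we get
\[
K(y)\le C\tau^{1/4}R\,(R+|x-y|)^{-3/4}.
\]
In particular $\|K\|_{L^2(\Omega)}f\le C\tau^{-1/4}f\to0$. Next, one has $\varrho_Q\le\varrho(x)+(R+d_Q)$. If $\varrho(x)\ge\varrho_Q/2$ we use $R\le2L/(\tau\varrho_Q)$. Otherwise we use $R+d_Q\ge\varrho_Q/2$ and $R\le L\tau^{-1/2}$. In both cases,
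\[
\sup_{Q^*}K\le C\varrho_Q^{-1}(1+\tau d_Q)^{-1/4}.
\]
By \eqref{omegaQ}, \eqref{stepb} and \eqref{stepc} we arrive at $1/2\le C\omega(\nu(\{x_\infty\}))$. As $C$ depends only on $\Phi$, this is impossible if $t\le t_0$ with $t_0$ small enough.

e) Suppose that $x_\infty=\xi\in Z$. An atom is not a good point, so $R\le c/\tau$. Moreover $\e(y')\le\kappa$ on $B$, and thus
\[
|W(y)|/|W(y')|\le c\,(1+\tau d)^{t_*+2\kappa}\big(1+d/|y'-\xi|\big)^{1-t}.
\]
One has $R^{-1}\int_Bd^{-1}\dd y'\le c(1+\tau|x-y|)^{-1}$ and $R^{-1}\int_B|y'-\xi|^{-1}\dd y'\le c$. By H\"older's inequality, $R^{-1}\int_Bd^{-t}|y'-\xi|^{t-1}\dd y'\le c(1+\tau|x-y|)^{-t}$. Since $t_*+2\kappa-t=-3\kappa$, this gives $K(y)\le c(1+\tau|x-y|)^{-3\kappa}$. The second and third terms in \eqref{stepb} are thus at most $c\Sigma_{3\kappa}$, which tends to $0$ because $\nu(\{\xi\})=0$.

For the first term we use $1/|W(y')|\le c\tau^\kappa|y'-\xi|^{t-1}$, which gives
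\[
K_+(y)\le c\,\tau^{\kappa-t}\,|W(y)|\,\big(\tau^{-1}+|x-y|\big)^{-1}.
\]
Here $|W|\le c\tau^\kappa$ on $B(\xi,r_0)$, and $|W|\le c\Theta\in L^2(\Omega)$ elsewhere. The same holds for $K_-$. Hence $\|K\|_{L^2(\Omega)}\le c\tau^{2\kappa-t}(\log\tau)^{1/2}$, and the whole right-hand side of \eqref{stepb} tends to $0$. This is again a contradiction.
\end{proof}

\begin{corol}\label{ucp}
A solution in a connected open set which vanishes on a non-empty open subset vanishes identically.
\end{corol}

\begin{proof}
Otherwise the solution $u$ vanishes in a disc of some radius $\rho$, whose closure lies in the open set and whose boundary contains a point $y\in\supp u$. After a dilation we have $y\in\Omega$. Choose a Euclidean coordinate $\zeta$ centred at $y$ in which the disc is $\{|\zeta+\rho|<\rho\}$. Outside the disc one has $\Re(\zeta-\zeta^2/\rho)\ge|\zeta|^2/(4\rho)$ for $|\zeta|\le\rho/4$. Let $\chi$ be a cut-off function with small support, equal to $1$ near $y$. For a suitable small $\e\in\CC$, the polynomial $\Phi:=(1+\e)\zeta-\zeta^2/\rho$ is a phase and $\Psi\ge\delta>0$ on $\supp u\cap\supp\nabla\chi$. Proposition \ref{carleman} gives $|\chi u|\le c\,e^{\tau(\Psi-\delta)}$ for large $\tau$. As $\Psi(y)=0$, the function $u$ vanishes near $y$, which is absurd.
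\end{proof}

\section{Exponential solutions}\label{secexp}

Let $\Phi$ be a phase whose critical points lie in $B(0,1/4)$, and let $t$ be so small that Proposition \ref{carleman} holds for both $\Phi$ and $-\Phi$. From now on $\tau\to\infty$ along a sequence such that $e^{i\tau\Im\Phi(z_j)}\to1$ for all $j$. Such a sequence exists by Dirichlet's approximation theorem.

We first regularize $e^{\tau\Phi}/\Phi'$ near its poles. Let $\beta\in C^\infty(\RR)$ be real, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$, and set
\[
\vartheta(\zeta):=i\sqrt\pi\,\big(\erfc(i\zeta)-2\beta(\Im\zeta)\big).
\]
The expansion \cite[Eq.~7.1.23]{AS} and the equality $\erfc(w)-2=-\erfc(-w)$ show that $\zeta e^{-\zeta^2}\vartheta(\zeta)=1+O(|\zeta|^{-2})$ as $\zeta\to\infty$, uniformly in all directions. Near $z_j$ we choose a holomorphic coordinate $\zeta_j$ with $\Phi=\Phi(z_j)+\zeta_j^2$. Let $\chi_j$ be real cut-off functions equal to $1$ near $z_j$, with disjoint small supports in $B(0,1/4)\setminus Z$. We define the smooth function
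\[
h_\tau:=\Big(1-\sum_j\chi_j\Big)\frac{e^{\tau\Phi}}{\Phi'}+\sum_j\chi_j\,e^{\tau\Phi(z_j)}\,\frac{\sqrt\tau\,\vartheta(\sqrt\tau\zeta_j)}{2\zeta_j'}.
\]
Since $\Phi'=2\zeta_j\zeta_j'$, one has in $\Omega$
\begin{equation}\label{hbound}
|h_\tau|\le\frac{c\,e^{\tau\Psi}}{\varrho+\tau^{-1/2}},\qquad e^{-\tau\Phi}h_\tau\to\frac1{\Phi'}\ \text{ outside }\{z_1,\dots,z_N\},
\end{equation}
and, with $\beta_j:=\beta(\sqrt\tau\,\Im\zeta_j)$,
\begin{equation}\label{dbarh}
\db h_\tau=-i\sqrt{\pi\tau}\sum_j\chi_j\,\frac{e^{\tau\Phi(z_j)}}{\zeta_j'}\,\db\beta_j+O(\tau^{-1}e^{\tau\Psi}).
\end{equation}

The sum in \eqref{dbarh} is large, but its effect can be cancelled by an antiholomorphic term. We say that a pair $(a,b)$ of polynomials is \emph{matched} for $(\mu,\Phi)$ if $a$ and $b$ vanish on $Z$ and
\begin{equation}\label{match}
\overline{b(z_j)}=a(z_j)\,e^{-2\varphi(z_j)}\,\frac{|\Phi''(z_j)|}{\Phi''(z_j)},\qquad j=1,\dots,N .
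\end{equation}
By interpolation, every $a$ which vanishes on $Z$ belongs to a matched pair. Given a matched pair, we also choose polynomials $b_\tau\to b$ of bounded degree which vanish on $Z$ and satisfy $b_\tau(z_j)=b(z_j)e^{-2i\tau\Im\Phi(z_j)}$. If $b=0$ we take $b_\tau=0$.

\begin{prop}\label{cgo}
Let $(a,b)$ be matched and set $U_\tau:=m\big(e^{-\varphi_\tau}a\,h_\tau+e^{\varphi_\tau}\,\overline{b_\tau h_\tau}\big)$. For large $\tau$ there exist solutions $u_\tau$ for $(\mu,V)$ in $\Omega$ such that
\[
\big\|e^{-\tau\Psi}(u_\tau-U_\tau)\big\|_{L^2(\Omega)}\le c\,\tau^{-\kappa/2}.
\]
\end{prop}

\begin{proof}
For $u\in\dom_c$ write $\mathcal N:=N_{-\Phi}(u)$. We shall prove that
\begin{equation}\label{quasi}
|\langle U_\tau,(H+q)u\rangle|\le c\,\tau^{t_*+3\kappa/2}\,\mathcal N .
\end{equation}
By Proposition \ref{carleman} and $t=t_*+5\kappa$, the right-hand side is at most $c\tau^{-\kappa/2}\|e^{\tau\Psi}(H+q)u\|$. The Hahn-Banach theorem then provides $r_\tau\in L^2(\Omega)$ with $\|r_\tau\|\le c\tau^{-\kappa/2}$ such that $u_\tau:=U_\tau+e^{\tau\Psi}r_\tau$ is orthogonal to $(H+q)\dom_c$. By Lemma \ref{weyl} it is a solution.

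i) By \eqref{weights}, the functions $e^{-\varphi_\tau}a$ and $e^{\varphi_\tau}b_\tau$ are bounded in $\Omega$ by $c\tau^{t_*+\kappa}$. In view of \eqref{hbound}, the term $\langle U_\tau,qu\rangle$ satisfies \eqref{quasi}. We apply Lemma \ref{key} with the phase $-\Phi$, once to $(\mu,u)$ and once to $(-\mu,\bar u)$. This gives
\begin{equation}\label{two}
\langle U_\tau,Hu\rangle=2\big\langle me^{-\varphi_\tau}a\,\db h_\tau,D_+u\big\rangle+2\big\langle me^{\varphi_\tau}\,\overline{b_\tau\db h_\tau},D_-u\big\rangle+\mathcal E,
\end{equation}
and by \eqref{hbound} and \eqref{omegaQ} one has $|\mathcal E|\le c\tau^{t_*+\kappa}\mathcal N\sum_Q\omega(\nu(Q))$. There are at most $c\tau^2$ squares and $\omega(\nu(Q))\le c\,\nu(Q)^{1-\kappa/4}$. By H\"older's inequality the sum is at most $c\tau^{\kappa/2}$, so $\mathcal E$ satisfies \eqref{quasi}. Lemma \ref{local}.ii) at the scale $1/\tau$ gives $\int e^{\tau\Psi}|Du|\le c\tau\mathcal N$, which takes care of the remainder in \eqref{dbarh}.

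ii) The $j$-th term of \eqref{dbarh} contributes to \eqref{two} the quantity
\[
T:=2i\sqrt{\pi\tau}\,e^{\tau\Psi(z_j)}\int\chi_j\big(\overline{w_+}\,\partial\beta_j\,D_+u-\overline{w_-}\,\db\beta_j\,D_-u\big),
\]
where
\[
w_+:=e^{2\eta_+-\varphi}\,a\,e^{i\tau\Im\Phi(z_j)}/\zeta_j',\qquad w_-:=e^{2\eta_-+\varphi}\,\overline{b_\tau\,e^{i\tau\Im\Phi(z_j)}/\zeta_j'} .
\]
Since $\Phi''(z_j)=2\zeta_j'(z_j)^2$, condition \eqref{match} says that these two expressions, with $\eta_\pm$ omitted, take the same value $w_0$ at $z_j$. Now $\partial\beta_jD_+u-\db\beta_jD_-u=i\nabla\beta_j\wedge Du$ and $\int\nabla\beta_j\wedge\nabla(\chi_ju)=0$. With $\Gamma:=\supp\chi_j\cap\{|\Im\zeta_j|\le\tau^{-1/2}\}$ we therefore obtain
\[
|T|\le c\,\tau\,e^{\tau\Psi(z_j)}\int_\Gamma\Big((1+|A|)|u|+\sum_\pm|w_\pm-w_0|\,|Du|\Big).
\]

We cover $\Gamma$ by discs $B_k$ of radius $c\tau^{-1/2}$, centred at the points where $\zeta_j=k\tau^{-1/2}$ with $k\in\ZZ$. On the doubled discs one has $\tau(\Psi-\Psi(z_j))\ge k^2/2-c$. By Lemma \ref{local}.ii),
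\[
\|u\|_{L^\infty(B_k)}+\|Du\|_{L^2(B_k)}\le c\,\mathcal N\,e^{-\tau\Psi(z_j)-k^2/2}.
\]
On the other hand, for $r\ge1/\tau$ and $B:=B(z_j,r)$ one has
\[
\|A\|_{L^1(B)}+\|\varphi-\varphi(z_j)\|_{L^2(B)}+\|\eta_\pm\|_{L^2(B)}\le Cr^2\int\frac{\mathrm d|\mu|(s)}{|s-z_j|}\le c\,r^2 .
\]
By Minkowski's inequality it is enough to check the first bound for a point mass at $s$, which is elementary in each of the cases $|s-z_j|>2r$ and $|s-z_j|\le2r$. The second bound holds because $z_j$ is good. We take $r=c(1+|k|)\tau^{-1/2}$, so that $B_k\subset B$. On $B_k$ one has $e^{2\eta_\pm\mp\varphi}=me^{\mp\varphi_\tau}\le c\tau^{t_*+\kappa}$. The inequality $|e^s-e^{s'}|\le|s-s'|\max(e^s,e^{s'})$ then gives
\[
\|1+|A|\|_{L^1(B_k)}+\|w_\pm-w_0\|_{L^2(B_k)}\le c\,(1+|k|)^2\,\tau^{t_*+\kappa-1}.
\]
Summing over $k$ we find $|T|\le c\tau^{t_*+\kappa}\mathcal N$, which completes the proof of \eqref{quasi}.
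\end{proof}

\section{Inverse scattering}\label{secinv}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\mu_1,\mu_2\in\MM$, let $V_1,V_2\in L^\infty(\RR^2)$ be real with compact support, and let $\lambda>0$. The following statements are equivalent:
\begin{enumerate}
\item[i)] $\mu_1\sim\mu_2$ and $V_1=V_2$,
\item[ii)] $S_{\mu_1,V_1}(\lambda)=S_{\mu_2,V_2}(\lambda)$,
\item[iii)] $S_{\mu_1,V_1}(\lambda)-S_{\mu_2,V_2}(\lambda)$ has finite rank.
\end{enumerate}
\end{theorem}

\begin{proof}
Only the implication from iii) to i) remains to be proved. Let $p$ be the rank. We may assume that both measures are reduced, and ``good'' will mean good for both of them. Given distinct good points $z_1,\dots,z_N\in B(0,1/4)$, we use a phase with $\Phi'=\prod_j(z-z_j)$, and any $t$ small enough for $\pm\Phi$ and for $\mu_1$ and $-\mu_2$.

Let $(a_1,b_1)$ be matched for $(\mu_1,\Phi)$, and let $(a_2,b_2)$ be matched for $(-\mu_2,-\Phi)$. Proposition \ref{cgo} provides solutions $u_\tau$ for $(\mu_1,V_1)$ and $v_\tau$ for $(-\mu_2,V_2)$. If we take $p+1$ pairs of each kind, the matrix of the values $\WW(u_\tau,v_\tau)$ is singular by Lemma \ref{wronsk}. So is any limit of scalar multiples of these matrices.

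a) We first compute such a limit. By Lemma \ref{wronsk} the number $n:=(\mu_2-\mu_1)(\RR^2)$ is an integer. For $|z|\ge1/4$ the function
\[
E(z):=\bar g_1g_2\,e^{\varphi_2-\varphi_1}=z^n\exp\int\log(1-s/z)\dd(\mu_2-\mu_1)(s)
\]
is holomorphic and has no zeros. With $I[f]:=\frac1{2\pi i}\int_{|z|=3/8}(f/\Phi')\dd z$, we claim that
\begin{equation}\label{limit}
\lim\frac{-1}{4\pi\tau}\,\WW(u_\tau,v_\tau)=I[E\,a_1a_2]+\overline{I[b_1b_2/E]} .
\end{equation}
Indeed, in the annulus $1/4<|z|<1/2$ and for large $\tau$, the leading terms of $u_\tau$ and $v_\tau$ are
\[
U_\tau=e^{-\varphi_1}\frac{a_1e^{\tau\Phi}}{\Phi'}+e^{\varphi_1}\overline{\Big(\frac{b_{1,\tau}e^{\tau\Phi}}{\Phi'}\Big)}\qquad\text{and}\qquad-e^{\varphi_2}\frac{a_2e^{-\tau\Phi}}{\Phi'}-e^{-\varphi_2}\overline{\Big(\frac{b_{2,\tau}e^{-\tau\Phi}}{\Phi'}\Big)} .
\]
There $HU_\tau=0$ by \eqref{Dpm}, so that $H(u_\tau-U_\tau)=\lambda u_\tau$. We integrate the second relation in \eqref{kato} for $u_\tau-U_\tau$ against $\chi e^{-2\tau\Psi}$, with $\chi$ a cut-off function. This shows that $e^{-\tau\Psi}D(u_\tau-U_\tau)=o(\tau)$ in $L^2_{loc}$ of the annulus. The analogous statement holds for $v_\tau$.

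Now we average the definition of $\WW$ over $r$ with a smooth compactly supported weight. Up to $o(\tau)$, only the leading terms contribute, with the derivatives falling on the exponentials. The mixed products contain $e^{\pm2i\tau\Im\Phi}$ and give $o(\tau)$ by the Riemann-Lebesgue lemma. The two other products give \eqref{limit}, because $\bar g_1g_2e^{\varphi_1-\varphi_2}=1/\bar E$ and $\partial_r\Phi\,|\mathrm dz|=-i\Phi'\dd z$.

b) The function $E$ is rational. Fix one phase, and a polynomial $P$ which vanishes on the sets $Z$ of both measures but not at the critical points. Take $a_1=\Phi'Pz^k$, $b_1=0$, $a_2=Pz^l$ and any matching $b_2$. By \eqref{limit}, the Hankel matrix $\big(\int_{|z|=3/8}EP^2z^{k+l}\dd z\big)_{k,l\ge0}$ has rank at most $p$. By Kronecker's theorem, the negative powers in the Laurent series of $EP^2$ sum to a rational function. The other powers form a polynomial. Hence $E=\prod(z-\xi_j)^{n_j}$ for finitely many $\xi_j\in B(0,1/4)$ and $n_j\in\ZZ$.

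c) We show that $\varphi_2-\varphi_1=\log|E|$ almost everywhere. For $|z|\ge1/4$ this holds by definition. If it fails on a set of positive measure, we choose in this set $N=p+1$ good points $z_j$ which are neither zeros nor poles of $E$. For the corresponding phase we take $P$ as in b), and moreover such that $EP$ and $P/E$ are polynomials. If all four amplitudes are multiples of $P$, the residue theorem and \eqref{match} turn the right-hand side of \eqref{limit} into
\[
\sum_{j=1}^{p+1}\frac{a_1(z_j)\,a_2(z_j)}{\Phi''(z_j)\,\overline{E(z_j)}}\Big(|E(z_j)|^2-e^{2(\varphi_2-\varphi_1)(z_j)}\Big).
\]
The values $a_1(z_j)$ and $a_2(z_j)$ can be prescribed freely, so this form has rank $p+1$. This is a contradiction. By applying the Laplacian we get $\mu_2-\mu_1=\sum n_j\delta_{\xi_j}$, that is $\mu_1\sim\mu_2$.

d) We may now assume that $\mu_1=\mu_2$, so that $\WW(u,v)=\int Fuv$ with $F:=V_1-V_2$. Let $P_t:=\prod_{\xi\in Z_t}(z-\xi)$. For two polynomials $f_1,f_2$, take $a_1=P_tf_1$ with any matching $b_1$, and take $a_2=-\Phi'P_tf_2$, $b_2=0$. We claim that
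\begin{equation}\label{limitV}
\lim\WW(u_\tau,v_\tau)=\int\frac{F\,P_t^2\,f_1f_2}{\Phi'} .
\end{equation}
The leading terms of $e^{-\tau\Psi}u_\tau$ and $e^{\tau\Psi}v_\tau$ are bounded by $c\Theta/(\varrho+\tau^{-1/2})$ and by $c\Theta$ respectively. The points $z_j$ are not atoms. Hence, by \eqref{jensen} and H\"older's inequality, the $L^2$ norms of these bounds are $O(\tau^\delta)$ for every $\delta>0$. The remainders of Proposition \ref{cgo} therefore do not contribute to the limit.

The product of the leading terms has the form $X_\tau+Y_\tau e^{-2i\tau\Im\Phi}$ with $|X_\tau|+|Y_\tau|\le c\Theta^2/\varrho\in L^1(\Omega)$. Almost everywhere one has $m\to1$ and $\varphi_\tau\to\varphi$. By \eqref{hbound} and dominated convergence, $X_\tau\to P_t^2f_1f_2/\Phi'$ in $L^1(\Omega)$, and $Y_\tau$ converges in $L^1(\Omega)$ as well. The Riemann-Lebesgue lemma gives \eqref{limitV}. Thus the right-hand side of \eqref{limitV}, as a bilinear form in $(f_1,f_2)$, has rank at most $p$.

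e) We apply this first with one fixed phase and with $f_1$ divisible by $\Phi'$. For each small $t$ we obtain a polynomial $T_t\ne0$ such that
\begin{equation}\label{moments}
\int F\,P_t^2\,T_t\,f=0\qquad\text{for all polynomials }f .
\end{equation}
Let $G_t(w):=\int FP_t^2T_t/(z-w)$, the integral being taken with respect to area in $z$. Then $G_t$ is continuous, belongs to $W^{1,2}_{loc}$ and satisfies $\db G_t=-\pi FP_t^2T_t$. The gradient of a Sobolev function vanishes almost everywhere on its zero set. Hence $G_t\ne0$ almost everywhere on $\{F\ne0\}$.

Suppose that $\{F\ne0\}$ has positive measure. Then it contains $p+1$ good points $z_j$ such that $G_t(z_j)\ne0$ simultaneously for all small $t$ of the form $1/k$. We take the corresponding phase and one such $t$ which is small enough for it. Let $L_l$ be polynomials with $L_l(z_j)=\delta_{jl}$. For $f_1=\Phi'/(z-z_j)$ and $f_2=T_tL_l$, relation \eqref{moments} shows that the right-hand side of \eqref{limitV} equals $\delta_{jl}G_t(z_j)$. This matrix has rank $p+1$, which contradicts d). Hence $V_1=V_2$.
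\end{proof}

\section{Final remarks}

The finite rank statement allows us to include the boundary conditions of \cite{AT,DS,PR}. Let $X$ be a finite set of isolated points of $\supp\mu$ with non-integer fluxes, and let $H_X$ be the closure of the restriction of $H_\mu+V$ to the functions which vanish near $X$. Near each point of $X$, a smooth change of gauge reduces $H_\mu$ to the operator with one solenoid. By \cite[Sec.~3]{PR}, the elements of $\dom(H_X^*)$ thus have boundary values $\Gamma u=(\Gamma_1u,\Gamma_2u)\in\CC^{2|X|}\oplus\CC^{2|X|}$. The self-adjoint extensions $\widetilde H$ of $H_X$ correspond to the subspaces $\mathcal L$ which are Lagrangian for the Green form, and $H_\mu+V$ is given by $\Gamma_1u=0$.

We call any such $\widetilde H$ a \emph{realization} of $(\mu,V)$. Its boundary condition may couple different solenoids. A realization is bounded below, and its form domain is obtained from $\HH^1_\mu$ by adding finitely many functions supported near $X$. The proof of Lemma \ref{Smatrix} therefore defines its scattering matrix.

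\begin{corol}
If a realization of $(\mu_1,V_1)$ and a realization of $(\mu_2,V_2)$ have the same scattering matrix at one energy, then $\mu_1\sim\mu_2$, $V_1=V_2$, and the two realizations are intertwined by the gauge transformation \eqref{gauge}.
\end{corol}

\begin{proof}
A scattering solution for $\widetilde H$ with $\Gamma_1u=0$ is a solution for $(\mu,V)$. Hence the scattering matrix of $\widetilde H$ differs from $S_{\mu,V}(\lambda)$ by an operator of rank at most $2|X|$, and Theorem \ref{main} applies. After a gauge transformation and an enlargement of $X$, the two realizations are extensions of the same operator $H_X$, given by subspaces $\mathcal L_1$ and $\mathcal L_2$. By Corollary \ref{ucp}, applied in $\RR^2\setminus X$, they have the same scattering solutions. Let $\mathcal L\subset\mathcal L_1\cap\mathcal L_2$ be the space of boundary values of these solutions.

Let $y$ be orthogonal to $\mathcal L$ for the Green form. Consider problem \eqref{robin} for the first realization, with $\Lambda^*$ in place of $\Lambda$. By Corollary \ref{ucp} its kernel is trivial, so it can be solved with any source in $L^2$. Consequently there exists a solution $w$ in $\RR^2\setminus X$ with $c^+=0$ and $\Gamma w\in y+\mathcal L_1$. Green's formula for $w$ and the scattering solutions shows that all the coefficients $c^-_n$ of $w$ vanish too. Hence $w=0$ by Corollary \ref{ucp}, and $y\in\mathcal L_1$. The orthogonal of $\mathcal L$ is thus contained in $\mathcal L_1$, which forces $\mathcal L=\mathcal L_1$. In the same way $\mathcal L=\mathcal L_2$.
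\end{proof}

Theorem \ref{main} covers every family of solenoids with summable fluxes in a bounded region. We finally show that $\ell^1$ cannot be replaced by any larger $\ell^p$, and that the theorem does not extend to all vector potentials in the weak space $L^{2,\infty}$. Note that the definition of solutions and Lemma \ref{Smatrix} make sense for any $A\in L^{4/3}_{loc}$ which is smooth and curl free outside a disc.

\begin{prop}
There exists $A\in L^{2,\infty}(\RR^2)$, generated by countably many solenoids in $B(0,2)$ whose fluxes belong to $\ell^p$ for every $p>1$, with the following property. At every energy, the scattering matrix is unchanged if one adds a bounded electric potential and a smooth vector potential with compact supports in $B(0,1)$.
\end{prop}

\begin{proof}
For $n=8,16,32,\dots$ we put a flux $1/n$ at each root of $z^n=e$ and a flux $-1/n$ at each root of $z^n=1/e$. These fluxes belong to $\ell^p$ for $p>1$. The vector potential $A_n$ of the $2n$ solenoids of index $n$ satisfies
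\[
|A_n(z)|=\frac{(e-1/e)\,|z|^{n-1}}{|z^n-e|\,|z^n-1/e|}.
\]
This is at most $C/(n|z-\xi|)$ within distance $1/n$ of one of these solenoids $\xi$, and at most $C\min(|z|,1/|z|)^{n-1}$ elsewhere. Hence $\|A_n\|_{L^{2,\infty}}\le Cn^{-1/2}$, and $A:=\sum A_n$ converges in $L^{2,\infty}$. It also converges locally uniformly away from the solenoids and from the unit circle.

Let $u$ belong to the form domain and let $\xi^n=e$. The disc $B:=B(\xi,1/(4n))$ contains no other solenoid. For $s<1/(4n)$ set $y(s):=\int_0^{2\pi}|u(\xi+se^{i\theta})|^2\dd\theta$. A Fourier expansion on the circle of radius $s$ gives
\[
s\int_0^{2\pi}|Du|^2\dd\theta\ge s\int_0^{2\pi}\big|\partial_s|u|\big|^2\dd\theta+\frac{y(s)}{n^2s}\ge\frac{y'(s)}n .
\]
In particular $y(s)/s$ is integrable, so $\liminf_{s\to0}y(s)=0$, and thus $y(s)\le n\int_B|Du|^2$. The mean of $|u|^2$ over $B$ is therefore at most $n\int_B|Du|^2$. By the Poincar\'e and trace inequalities for $|u|$, the mean of $|u|^2$ over the nearest arc of length $2\pi/n$ of the unit circle is at most $Cn\int_{B(\xi,10/n)}|Du|^2$. Summing over $\xi$, we get
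\[
\int_{|z|=1}|u|^2\,|\mathrm dz|\le C\int_{||z|-1|<12/n}|Du|^2\longrightarrow0\qquad(n\to\infty).
\]
Every element of the form domain thus has zero trace on the unit circle. The multiplication by the indicator function of $\{|z|>1\}$ then preserves the form domain and commutes with $D$. Hence it maps solutions to solutions, and the resulting ones do not depend on the coefficients in $B(0,1)$.
\end{proof}

\begin{thebibliography}{IUY2}

\bibitem[AS]{AS} M.~Abramowitz, I.~A.~Stegun, \emph{Handbook of mathematical functions}, National Bureau of Standards, 1964.

\bibitem[AT]{AT} R.~Adami, A.~Teta, On the Aharonov-Bohm Hamiltonian, Lett. Math. Phys. 43 (1998).

\bibitem[AB]{AB} Y.~Aharonov, D.~Bohm, Significance of electromagnetic potentials in the quantum theory, Phys. Rev. 115 (1959).

\bibitem[BTW]{BTW} E.~Bl{\aa}sten, L.~Tzou, J.-N.~Wang, Uniqueness for the inverse boundary value problem with singular potentials in 2D, arXiv:1704.06397.

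\bibitem[Bu]{Bu} A.~L.~Bukhgeim, Recovering a potential from Cauchy data in the two-dimensional case, J. Inverse Ill-Posed Probl. 16 (2008).

\bibitem[CR]{CR} P.~Caro, K.~M.~Rogers, Unique determination of the electric potential in the presence of a fixed magnetic potential in the plane, arXiv:1901.04814.

\bibitem[CW]{CW} C.~I.~C\^arstea, J.-N.~Wang, Uniqueness for the inverse Schr\"odinger problem in the plane with $L^p$ potentials, $p>1$, arXiv:2609.28046.

\bibitem[DS]{DS} L.~Dabrowski, P.~\v{S}\v{t}ov\'{\i}\v{c}ek, Aharonov-Bohm effect with $\delta$-type interaction, J. Math. Phys. 39 (1998).

\bibitem[EV]{EV} L.~Erd\H{o}s, V.~Vougalter, Pauli operator and Aharonov-Casher theorem for measure valued magnetic fields, Comm. Math. Phys. 225 (2002).

\bibitem[E]{E} G.~Eskin, Aharonov-Bohm effect revisited, arXiv:1504.04784.

\bibitem[EIO]{EIO} G.~Eskin, H.~Isozaki, S.~O'Dell, Gauge equivalence and inverse scattering for Aharonov-Bohm effect, arXiv:0809.3291.

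\bibitem[F]{F} A.~Feizmohammadi, The planar Calder\'on problem for $L^p$ potentials, arXiv:2609.28047.

\bibitem[GT]{GT} C.~Guillarmou, L.~Tzou, Identification of a connection from Cauchy data on a Riemann surface with boundary, Geom. Funct. Anal. 21 (2011).

\bibitem[IUY1]{IUY1} O.~Imanuvilov, G.~Uhlmann, M.~Yamamoto, The Calder\'on problem with partial data in two dimensions, J. Amer. Math. Soc. 23 (2010).

\bibitem[IUY2]{IUY2} O.~Imanuvilov, G.~Uhlmann, M.~Yamamoto, Partial Cauchy data for general second order elliptic operators in two dimensions, Publ. Res. Inst. Math. Sci. 48 (2012).

\bibitem[KN]{KN} C.~E.~Kenig, N.~Nadirashvili, A counterexample in unique continuation, Math. Res. Lett. 7 (2000).

\bibitem[KSU]{KSU} C.~E.~Kenig, J.~Sj\"ostrand, G.~Uhlmann, The Calder\'on problem with partial data, Ann. of Math. 165 (2007).

\bibitem[KuN]{KuN} P.-C.~Kuo, R.~G.~Novikov, Inverse scattering for the multipoint potentials of Bethe-Peierls-Thomas-Fermi type, arXiv:2503.22811.

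\bibitem[La]{La} R.-Y.~Lai, Global uniqueness for an inverse problem for the magnetic Schr\"odinger operator, Inverse Probl. Imaging 5 (2011).

\bibitem[Lu]{Lu} D.~H.~Luecking, Finite rank Toeplitz operators on the Bergman space, Proc. Amer. Math. Soc. 136 (2008).

\bibitem[N]{N} F.~Nicoleau, An inverse scattering problem with the Aharonov-Bohm effect, J. Math. Phys. 41 (2000).

\bibitem[PR]{PR} K.~Pankrashkin, S.~Richard, Spectral and scattering theory for the Aharonov-Bohm operators, Rev. Math. Phys. 23 (2011).

\bibitem[Ru]{Rui} S.~N.~M.~Ruijsenaars, The Aharonov-Bohm effect and scattering theory, Ann. Physics 146 (1983).

\bibitem[Wa]{W} G.~N.~Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem[We]{We} R.~Weder, The Aharonov-Bohm effect and time-dependent inverse scattering theory, Inverse Problems 18 (2002).

\end{thebibliography}

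\end{document}
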